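# Conservation laws with prescribed eigencurves in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenssen and Kogan asked for all systems of $n$ conservation laws with a prescribed frame of eigenvectors. They answered the question for $n=3$ and for rich frames. We answer it for every $n$ and every frame: on an open dense set if the frame is smooth, and at every point if it is analytic. The eigenvalues depend on $p$ functions of one variable and $q$ constants. For $n\ge3$, the pairs that occur are exactly $(n,0)$ and those with $q\ge1$ and $2p+3q\le 2n$. We also find the exact lists for strictly hyperbolic and for genuinely nonlinear systems. The key fact is that all linear relations forced on the eigenvalues, including hidden integrability conditions, are generated by relations with at most three terms.

## 1. The problem and the results

Let $r_1,\dots,r_n$ be a $C^\infty$ frame on an open set $\Omega\subset\mathbb R^n$, with dual coframe $\ell^1,\dots,\ell^n$. The integral curves of the $r_i$ are the *eigencurves*. We seek all systems $u_t+f(u)_x=0$ with $Df\,r_i=\lambda^i r_i$ for some functions $\lambda^i$.

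Let $\nabla$ be the standard connection and write
$$\nabla_{r_i}r_j=\sum_k\Gamma^k_{ij}r_k,\qquad c^k_{ij}=\Gamma^k_{ij}-\Gamma^k_{ji},\qquad \gamma^j_i=\Gamma^j_{ji}.$$
Thus $[r_i,r_j]=\sum_kc^k_{ij}r_k$. No summation convention is used.

The operator with eigenvectors $r_i$ and eigenvalues $\lambda^i$ is locally a Jacobian if and only if $\nabla_{r_i}(\lambda^jr_j)-\nabla_{r_j}(\lambda^ir_i)=\sum_kc^k_{ij}\lambda^kr_k$. In components this is the *$\lambda$-system* [JK, Se, Ts]:
$$r_i\lambda^j=\gamma^j_i(\lambda^i-\lambda^j)\qquad(i\ne j),\tag{1}$$
$$\Gamma^k_{ji}\lambda^i-\Gamma^k_{ij}\lambda^j+c^k_{ij}\lambda^k=0\qquad(i,j,k\text{ distinct}).\tag{2}$$
A solution determines $f$ up to an additive constant. The vector $\mathbf 1=(1,\dots,1)$ is always a solution. A solution is *strictly hyperbolic* if its components are pairwise distinct, and *genuinely nonlinear* if $r_j\lambda^j\neq0$ for all $j$.

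The following definition makes "$p$ functions and $q$ constants" precise.

**Definition.** Consider the solution germs at $\bar u$. An index $j$ is *free* if the restrictions of $\lambda^j$ to the $j$-th eigencurve through $\bar u$ form an infinite-dimensional space. The frame has *type $(p,q)$* at $\bar u$ if:

- there are $p$ free indices;
- their $p$ restrictions can be prescribed arbitrarily and independently;
- the solutions for which these restrictions vanish form a space of finite dimension $q$.

### Previous results

Jenssen and Kogan [JK] showed, under constant rank assumptions, that for $n=3$ the possibilities are $(3,0)$, $(1,1)$, $(0,2)$ and $(0,1)$. They assumed analyticity in one case. For every $n$ they solved the problem for *rich* frames, meaning $c^k_{ij}=0$ for distinct $i,j,k$. They left the general case $n\geq4$ open.

Benfield, Jenssen and Kogan [BJK1] removed the analyticity assumption and allowed partial frames of $m\le n$ fields. Their answers are complete for rich partial frames, for involutive ones with $m=3$, and for $m=2$, $n=3$. For non-rich frames with larger $m$ they give partial results.

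In the related theory of commuting flows of a strictly hyperbolic system, the maximal case is understood. The flows depend on $n$ functions exactly when the system is diagonalizable and semi-Hamiltonian (Tsarev [Ts]; Pavlov, Sharipov and Svinolupov [PSS]). Bolsinov, Konyaev and Matveev [BKM] recently proved that $n$ pointwise independent commuting flows force diagonalizability. Ferapontov [F, §2] showed that non-diagonalizable systems with $n=3$ have only trivial commuting flows. He remarked that "sufficiently many" nonzero $c^k_{ij}$ have the same effect for larger $n$.

To my knowledge, no classification was known for non-rich frames in any dimension $n\ge4$.

### New results

**Theorem 1 (structure).** For every smooth frame there is an open dense set of *regular points* $\bar u\in\Omega$, with subspaces $K_{\bar u}\subset(\mathbb R^n)^*$, for which the following holds. Let $N$ be the set of indices occurring in elements of $K_{\bar u}$, and let $F$ be its complement.

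**(a)** For each $b\in F$, let $\varphi_b$ be a smooth germ on the $b$-th eigencurve through $\bar u$. Let $\xi\in\mathbb R^N$ be annihilated by $K_{\bar u}$. There is a unique solution germ with $\lambda^b=\varphi_b$ on these curves and $\lambda^j(\bar u)=\xi^j$ for $j\in N$. The type is
$$(p,q)=(|F|,\ |N|-\dim K_{\bar u}).$$

**(b)** The values $\lambda(\bar u)$ of solution germs fill the annihilator of $K_{\bar u}$. A strictly hyperbolic solution exists if and only if $K_{\bar u}$ contains no difference of two distinct coordinates.

**(c)** $K_{\bar u}$ is spanned by linear forms involving at most three coordinates each.

The spaces $K_{\bar u}$ are computed from the frame by the recursion of Section 2. It uses only differentiation and linear algebra, and it stabilizes after at most $n-1$ steps. Regularity means that finitely many explicit matrices have locally constant rank.

**Theorem 2 (classification).** Let $n\ge3$. The types that occur at regular points are exactly $(n,0)$ and the pairs with
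$$p\ge0,\qquad q\ge1,\qquad 2p+3q\le2n.\tag{3}$$
For frames admitting a strictly hyperbolic solution, they are exactly $(n,0)$ and the pairs (3) with $q\ge2$. For frames admitting a strictly hyperbolic, genuinely nonlinear solution, they are exactly $(n,0)$ and the pairs (3) with $q$ even.

For $n=3$ this is the list of [JK]. For $n=4$ the types are $(4,0)$, $(2,1)$, $(1,2)$, $(1,1)$, $(0,2)$ and $(0,1)$. In general, a finite-dimensional solution space has dimension at most $\lfloor 2n/3\rfloor$, and this bound is attained.

**Theorem 3 (analytic frames).** Let the frame be real analytic, and consider analytic solutions and data. Then the frame has a type at *every* point. This type is $(n,0)$ or satisfies (3).

For smooth frames the exceptional set cannot be removed (Section 6). We also obtain a precise form of Ferapontov's remark. Call a family of sets *connected* if any two members are joined by a chain of successively intersecting members.

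**Corollary 4 (rigidity).** Let $f$ be a smooth, strictly hyperbolic, genuinely nonlinear flux on a connected $\Omega$, with eigenframe $(r_i)$. Suppose that at a dense set of points the triples $\{i,j,k\}$ with $c^k_{ij}\ne0$ form a connected family covering $\{1,\dots,n\}$. Then every smooth flux with these eigenvectors is $\alpha f+\beta u+\text{const}$, with $\alpha,\beta\in\mathbb R$.

## 2. The linear relations among the eigenvalues

A *form* is an expression $a=\sum_j a_jz^j$, where the $a_j$ are smooth functions and the $z^j$ are the coordinates on $\mathbb R^n$. Put $a(\lambda)=\sum_j a_j\lambda^j$. Let $\langle T\rangle$ be the span of the $z^j$ with $j\in T$. A *relation* is a form that vanishes on every local solution. Since $\mathbf 1$ is a solution, the coefficients of a relation sum to zero.

Define
$$D_ia=\sum_j(r_ia_j)z^j+\sum_ja_j\gamma^j_i(z^i-z^j).$$
Then $D_i\langle T\rangle\subset\langle T\cup\{i\}\rangle$. For any smooth $\lambda$, put
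$$E^j_i=r_i\lambda^j-\gamma^j_i(\lambda^i-\lambda^j).$$
Thus (1) says that $E^j_i=0$ for $i\ne j$, while $E^j_j=r_j\lambda^j$. The product rule gives
$$r_i\big(a(\lambda)\big)=(D_ia)(\lambda)+\sum_ja_jE^j_i.\tag{4}$$
We write $[E]$ for any linear combination of the $E^j_i$ **with $i\neq j$** whose coefficients are smooth and independent of $\lambda$.

For distinct $i,j,k$ define
$$A^j_{ik}=\Gamma^j_{ki}z^i-\Gamma^j_{ik}z^k+c^j_{ik}z^j,$$
$$B^j_{ik}=\Big(D_iD_k-D_kD_i-\sum_mc^m_{ik}D_m\Big)z^j+D_jA^j_{ik}.$$
Equation (2) says that all the forms $A$ vanish on $\lambda$.

**Lemma 5.** If $\lambda$ satisfies (2), then for distinct $i,j,k$,
$$r_iE^j_k-r_kE^j_i=-B^j_{ik}(\lambda)+[E].$$
In particular, each $B^j_{ik}$ is a relation.

*Proof.* We have $E^j_k=r_k\lambda^j-(D_kz^j)(\lambda)$, and $D_kz^j$ does not involve $z^i$. By (4),
$$r_iE^j_k=r_ir_k\lambda^j-(D_iD_kz^j)(\lambda)+[E].$$
Antisymmetrize in $i,k$ and use $[r_i,r_k]\lambda^j=\sum_mc^m_{ik}\big((D_mz^j)(\lambda)+E^j_m\big)$. This gives
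$$r_iE^j_k-r_kE^j_i=-\big(B^j_{ik}-D_jA^j_{ik}\big)(\lambda)+c^j_{ik}E^j_j+[E].$$
Applying $r_j$ to $A^j_{ik}(\lambda)=0$ gives $(D_jA^j_{ik})(\lambda)+c^j_{ik}E^j_j=[E]$, and the claim follows. ∎

### The recursion

A vector of $(\mathbb R^n)^*$ is *short* if it has at most three nonzero coordinates. A subspace is *short* if it is spanned by short vectors.

Let $K_0$ be the pointwise span of all the forms $A$ and $B$. For $m\notin\{i,k\}$ we have
$$c^m_{ik}z^m\in A^m_{ik}+\langle i,k\rangle.\tag{5}$$
Hence $B^j_{ik}$ lies in $\langle i,j,k\rangle$ modulo the forms $A$. So $K_0$ is short at every point.

Let $K$ be the pointwise span of finitely many forms on an open set. Call $K$ *uniform* if $\dim(K_u\cap\langle T\rangle)$ is independent of $u$ for every index set $T$. These dimensions are differences of ranks of submatrices of the coefficient matrix. So $K$ is uniform near each point of an open dense subset.

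Suppose now that $K$ is uniform and short, contains $K_0$, and is spanned by relations. Let $N$ be the set of indices occurring in $K$, and let $F$ be its complement. Since $A^b_{ik}\in K$,
$$c^b_{ik}=0\qquad(b\in F,\ \ i,k\ne b).\tag{6}$$

A *circuit* is a minimal set $S$ with $K\cap\langle S\rangle\ne0$. This intersection is then a smooth line bundle, and its nonzero elements involve every index of $S$. Circuits have at least two elements, because coefficients sum to zero. Every vector of $K$ is a sum of circuit vectors supported within its own support. So $K$ is spanned by the line bundles of the *short circuits*, those with $|S|\le3$.

For $j\in N$, let $S_j$ be the lexicographically first short circuit containing $j$. Let $a^{(j)}$ be the section of $K\cap\langle S_j\rangle$ whose $z^j$-coefficient is $1$. Put
$$s^j=-D_ja^{(j)}\in\langle S_j\rangle.$$
For forms $a\in\langle N\rangle$ define
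$$\Delta_ia=D_ia+a_is^i\quad(i\in N),\qquad \Delta_ba=D_ba\quad(b\in F).$$
These operators satisfy the Leibniz rule, and $\Delta_i$ preserves $\langle N\rangle$ when $i\in N$. For $i,k\in N$ put
$$R_{ik}=\Delta_i\Delta_k-\Delta_k\Delta_i-\sum_{m\in N}c^m_{ik}\Delta_m.$$
Finally define, pointwise,
$$K^+=K+\operatorname{span}\{\Delta_ia:\ 1\le i\le n,\ a\text{ a section of }K\},$$
$$K'=K^++\operatorname{span}\{R_{ij}z^j:\ i,j\in N,\ i\ne j\}.$$
By the Leibniz rule, it suffices in $K^+$ to use one generating section $a$ for each short circuit.

**Lemma 6.** $K'$ is spanned by relations and is short at every point.

*Proof.* Let $\lambda$ be a solution. Applying $r_j$ to $a^{(j)}(\lambda)=0$ and using (4) gives $r_j\lambda^j=s^j(\lambda)$. Hence
$$r_i\big(a(\lambda)\big)=(\Delta_ia)(\lambda)\qquad(a\in\langle N\rangle).\tag{7}$$
By (6) and (7), all the generators of $K'$ are relations.

Now fix a point. Call $T$ *small* if the image of $\langle T\rangle$ modulo $K$ has dimension at most three. A basis of this image can be chosen among the $z^i$. So every element of $\langle T\rangle$ is then congruent modulo $K$ to a short vector.

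If $S$ is a short circuit and $i\in S$, the image of $\langle S\rangle$ is spanned by $z^i$ and one other coordinate. Therefore two kinds of sets are small: a short circuit with one index added, and a union of two intersecting short circuits.

Let $a$ generate the line bundle of a short circuit $S$. If $i\notin S$, then $\Delta_ia\in\langle S\cup\{i\}\rangle$. If $i\in S$, then $\Delta_ia\in\langle S\cup S_i\rangle$. Both sets are small, so $K^+$ is short.

Next let $i\ne j$ be in $N$, and let $T=S_j\cup\{i\}$, which is small. We have
$$R_{ij}z^j=\Delta_is^j-\Delta_j\big(\gamma^j_i(z^i-z^j)\big)-\sum_{m\in N}c^m_{ij}\Delta_mz^j.$$
The second term lies in $\langle T\rangle$. The sum lies in $\langle T\rangle+K$, by (5). The first term lies in $\langle T\rangle$, except for a multiple of $s^i$ that can appear only when $i\in S_j$. In that case $a^{(j)}_i\ne0$ and
$$a^{(j)}_is^i=\Delta_ia^{(j)}-D_ia^{(j)}\in K^++\langle S_j\rangle.$$
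Thus $R_{ij}z^j\in\langle T\rangle+K^+$. It is therefore congruent modulo $K^+$ to a short vector, and $K'$ is short. ∎

Set $K_{t+1}=K_t'$ wherever $K_t$ is uniform. Each $K_t$ annihilates $\mathbf 1$ and so has rank at most $n-1$. Hence $K_{t+1}=K_t$ for some $t\le n-1$.

Call $\bar u$ **regular** if, on some neighbourhood of it, $K_0,\dots,K_t$ are all uniform and $K_{t+1}=K_t$. We then write $K=K_t$. The regular points form an open set. This set is dense, because any nonempty open set can be shrunk finitely many times to make the successive $K_t$ uniform.

## 3. Extending solutions from a leaf

The next result needs no constant rank assumption. It is an existence theorem of Darboux type, proved by Picard iteration as in [BJK2]. Here the compatibility conditions hold only modulo constraints, so we must also propagate the constraints.

Let $\{1,\dots,n\}=N\sqcup F$. Let $\mathcal K$ be a finitely generated module of germs of forms at $\bar u$ such that
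$$\mathcal K\subset\langle N\rangle,\qquad A^j_{ik},B^j_{ik}\in\mathcal K\ \text{ for all distinct }i,j,k,\qquad D_b\mathcal K\subset\mathcal K\ \text{ for }b\in F.\tag{8}$$

Then (6) holds. So for each $b\in F$ the fields $r_i$ with $i\ne b$ span an involutive distribution. Let $w^b$ be a first integral of it with $dw^b\neq0$.

For distinct $b,b'\in F$, the form $A^k_{bb'}$ involves neither $z^b$ nor $z^{b'}$. Hence $\Gamma^k_{bb'}=\Gamma^k_{b'b}=0$ for $k\ne b,b'$. So the fields $r_b$ with $b\in F$ also span an involutive distribution. Let $y$ be a system of $|N|$ independent first integrals of it.

Then $v=(w,y)$ is a coordinate system, which we centre at $\bar u$. We have $\partial/\partial w^b=g_br_b$ with $g_b\ne0$, so the $b$-th eigencurve through $\bar u$ is the $w^b$-axis. The *leaf* $L=\{w=0\}$ is tangent to the $r_i$ with $i\in N$.

A *leaf solution* is a germ $(\lambda^j)_{j\in N}$ on $L$ that satisfies (1) for $i,j\in N$ and is annihilated by $\mathcal K$.

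**Proposition 7.** Assume (8). Given a leaf solution and germs $\varphi_b(w^b)$ for $b\in F$, there is a unique solution germ of (1)–(2) that extends the leaf solution and has $\lambda^b=\varphi_b$ on the $w^b$-axis. This holds in both the smooth and the analytic category.

*Proof.* For each $j$, split the coordinates as $v=(v',v'')$ and define an index set $P_j$ as follows.

- If $j\in N$, take $v'=w$, $v''=y$ and $P_j=F$.
- If $j\in F$, take $v''=w^j$, let $v'$ be the remaining coordinates, and take $P_j=\{i:i\neq j\}$.

The tangent spaces of the slices $v''=\text{const}$ are spanned by the $r_i$ with $i\in P_j$. The data prescribe $\lambda^j=\lambda^j_0(v'')$ on $v'=0$. Let $X_j=v'\cdot\partial_{v'}$ be the radial field on these slices, and put
$$\theta^j=\sum_{i\in P_j}\gamma^j_i(\lambda^i-\lambda^j)\ell^i,\qquad \eta^j=\sum_{i\in P_j}E^j_i\ell^i.$$
On each slice, $\eta^j=d\lambda^j-\theta^j$.

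*Step 1: an integral equation.* Any solution with the given data satisfies
$$\lambda^j(v)=\lambda^j_0(v'')+\int_0^1\theta^j_{(tv',v'')}(v')\,dt\qquad(1\le j\le n).\tag{9}$$
Write this as $\lambda=\lambda_0+\mathcal T\lambda$ on the cube $Q=\{|v|_\infty\le\varepsilon\}$. The linear operator $\mathcal T$ has norm $O(\varepsilon)$ on $C^0(Q)$. So for small $\varepsilon$ there is a unique continuous solution.

To see that it is smooth, let $|\lambda|_k$ be the maximum on $Q$ of the derivatives of order $k$. Differentiating under the integral gives
$$|\mathcal T\lambda|_k\le\tfrac12|\lambda|_k+C_k\sum_{l<k}|\lambda|_l,$$
with one $\varepsilon$ for all $k$. Hence $\mathcal T$ is a contraction on $C^k(Q)$ for the norm $\sum_{l\le k}\delta^l|\lambda|_l$, with $\delta=\delta(k)$ small. In the analytic case, use bounded holomorphic functions on a polydisc instead.

The solution of (9) takes the prescribed data, and radial differentiation gives
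$$\eta^j(X_j)=0.\tag{10}$$
It remains to show that it satisfies (1) and (2).

*Step 2: the constraints hold.* For every $j\in N$, the field $X_j$ equals $X=\sum_{b\in F}w^bg_br_b$. So (10) reads
$$\sum_{b\in F}w^bg_bE^j_b=0\qquad(j\in N).\tag{11}$$
By (4) and (11), for $a\in\mathcal K$,
$$X\big(a(\lambda)\big)=\sum_{b\in F}w^bg_b\,(D_ba)(\lambda).$$
Let $\sigma$ be the vector of values on $\lambda$ of a finite set of generators of $\mathcal K$. By (8), there are smooth matrices $H_b$ with
$$\frac d{dt}\sigma(tw,y)=\sum_bw^b\,(H_b\sigma)(tw,y).$$
Since $\sigma=0$ on $L$, we get $\sigma=0$ near $\bar u$. In particular (2) holds and all $B^j_{ik}(\lambda)$ vanish. Lemma 5 now gives
$$r_iE^j_k-r_kE^j_i=[E]\qquad(i,j,k\text{ distinct}).\tag{12}$$

*Step 3: the differential equations hold.* Let $M$ be the maximum on $Q$ of all $|E^j_i|$ with $i\ne j$. Below, $C$ denotes constants that stay bounded as $\varepsilon$ shrinks.

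By (12), $d\eta^j(r_i,r_k)=[E]$ for $i,k\in P_j$. By (10), the homotopy formula of the Poincaré lemma on a slice reduces to
$$\eta^j_v(Y)=\int_0^1t\,(d\eta^j)_{(tv',v'')}(v',Y)\,dt$$
for $Y$ tangent to the slice. Hence $|E^j_i|\le C\varepsilon M$ for $i\in P_j$.

The remaining case is $i\ne j$ with both indices in $N$. Apply $r_i$ to (11). Since $r_iw^b=0$, we obtain $\sum_bw^bg_b\,r_iE^j_b=\sum_bw^b[E]$. By (12), $r_bE^j_i=r_iE^j_b+[E]$. Therefore
$$XE^j_i=\sum_bw^b[E].$$
Also $E^j_i=0$ on $L$, because the data form a leaf solution. Integrating along $t\mapsto(tw,y)$ gives $|E^j_i|\le C\varepsilon M$ again.

Thus $M\le C\varepsilon M$, and $M=0$ for small $\varepsilon$. ∎

## 4. Proof of Theorem 1

Let $\bar u$ be regular, so that $K'=K$. Part (c) follows from Lemma 6.

The germs of sections of $K$ satisfy (8), and they annihilate every solution. By Proposition 7, solution germs correspond bijectively to pairs consisting of a leaf solution and a family $(\varphi_b)_{b\in F}$. We now find the leaf solutions.

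The operators $\Delta_i$ with $i\in N$ define a connection on the bundle $\langle N\rangle$ over $L$, with curvature $R_{ik}$. Since $K^+=K$, this connection descends to $W=\langle N\rangle/K$.

The connection on $W$ is flat. Indeed, $R_{ij}z^j=-R_{ji}z^j\in K$ because $K'=K$. For distinct $i,j,k\in N$, the definitions give
$$R_{ik}z^j=B^j_{ik}-D_jA^j_{ik}-c^j_{ik}s^j=B^j_{ik}-\Delta_jA^j_{ik}\in K.$$

The dual bundle $W^*$ is the annihilator of $K$ in $\mathbb R^N$. A section $\lambda$ of $W^*$ is parallel exactly when (7) holds for all $i\in N$. Taking $a=z^j$ with $j\neq i$ shows that parallel sections are leaf solutions. Conversely, for $i\in N$ the proof of (7) applies to any leaf solution.

By flatness, each $\xi\in W^*_{\bar u}$ is therefore the value of exactly one leaf solution. For $j\in N$, the $j$-th eigencurve through $\bar u$ lies in $L$, so $j$ is not free. This proves (a).

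The first assertion of (b) follows from (a). The second holds because a real vector space contained in a finite union of hyperplanes is contained in one of them. ∎

## 5. Proofs of Theorem 2 and Corollary 4

### Necessity

If $N=\emptyset$, the type is $(n,0)$. Suppose $N\neq\emptyset$.

By Theorem 1(c), $K_{\bar u}$ has a basis of short vectors. Every index of $N$ occurs in one of them. Hence
$$|N|\le3\dim K_{\bar u}=3(|N|-q).$$
Since $|N|=n-p$, this is $2p+3q\le2n$.

The solution $\mathbf 1$ gives $q\ge1$. If $\mu$ is a strictly hyperbolic solution, then the restrictions of $\mathbf 1$ and $\mu(\bar u)$ to $N$ are independent, because $|N|\ge2$. So $q\ge2$ in that case.

For the parity statement we use the next lemma. The first step of its proof is the argument for $n=3$ in [F].

**Lemma 8.** Let $\mu$ be a strictly hyperbolic, genuinely nonlinear solution on an open set $U$, and let $\lambda$ be any solution on $U$. Consider a connected family of triples with union $I$, each supporting a nowhere zero relation. Then there are functions $\alpha,\beta$ with
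$$\lambda^i=\alpha\mu^i+\beta,\qquad r_i\alpha=r_i\beta=0\qquad(i\in I).$$

*Proof.* Take one triple $T$. Its relation annihilates $\mathbf 1$, $\mu$ and $\lambda$. So $\lambda^j=\alpha\mu^j+\beta$ for $j\in T$, with unique smooth $\alpha,\beta$.

For distinct $i,j\in T$, equation (1) for $\lambda$ and for $\mu$ gives $(r_i\alpha)\mu^j+r_i\beta=0$. There are two choices of $j$, so $r_i\alpha=r_i\beta=0$. Consequently
$$\alpha=\frac{r_i\lambda^i}{r_i\mu^i},\qquad\beta=\lambda^i-\alpha\mu^i\qquad(i\in T).$$
Thus two triples that share an index have the same $\alpha$ and $\beta$. ∎

Suppose such a $\mu$ exists near the regular point $\bar u$. There is no circuit of size two, since it would force $\mu^i=\mu^j$. So $K$ is spanned by relations on circuits of size three.

The connected components of this family of circuits partition $N$ into sets $I_1,\dots,I_h$. The annihilator of $K_{\bar u}$ in $\mathbb R^N$ splits accordingly into subspaces $V_t\subset\mathbb R^{I_t}$. Each $V_t$ contains the restrictions of $\mathbf 1$ and $\mu(\bar u)$. By Theorem 1(a) and Lemma 8, it is spanned by them. Hence $q=2h$.

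### Realization

Divide the indices into *sources* and *targets*. Choose constants $g^k_{ji}$ for distinct sources $i,j$ and targets $k$. Put
$$r_k=\partial_{u^k}\quad(k\text{ a target}),\qquad r_i=\partial_{u^i}+\sum_{j,k}g^k_{ji}u^j\partial_{u^k}\quad(i\text{ a source}).$$
The only nonzero Christoffel symbols are $\Gamma^k_{ji}=g^k_{ji}$. So all $\gamma^j_i$ vanish, and
$$A^k_{ij}=g^k_{ji}(z^i-z^k)-g^k_{ij}(z^j-z^k).$$
Call a pair of sources together with a target a *slot*. To each slot $(\{i,j\},k)$ we may thus assign any constant form in $\langle i,j,k\rangle$ with coefficient sum zero.

The operators $D_i$ kill constant forms. So all $B$ and all $s^j$ vanish, and $K_1=K_0$. Every point is therefore regular, and $K$ is the span of the assigned forms.

Write $m=n-p$. Slots that are not mentioned below receive the zero form.

*The case $q\ge2$.* Take $q$ sources and select $m-q$ of the targets. Give each selected target $k$ one pair of sources $\{i,j\}$, so that every source is used. This is possible because (3) says $2(m-q)\ge q$. Assign to this slot the form
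$$(j-k)(z^i-z^k)-(i-k)(z^j-z^k).$$
Its three coefficients are nonzero. The forms are independent, since each has its own target. So $|N|=m$ and $\dim K=m-q$, and the type is $(p,q)$. The constants $\lambda^i=i$ form a strictly hyperbolic solution.

*The case $q=1$, $p\ge1$.* Here $m\ge2$. Take the sources $1,\dots,m$. Assign $z^i-z^{i+1}$ to $(\{i,i+1\},n)$ for $i<m$.

*The case $q=1$, $p=0$, $n\ge4$.* Take the sources $1,\dots,n-1$. Assign $z^i-z^{i+1}$ to $(\{i,i+1\},n)$ for $i\le n-2$, and assign $z^1-z^n$ to $(\{1,n-1\},n)$.

*The case $q=1$, $p=0$, $n=3$.* Use the following frame from [JK], near $(1,0,0)$:
$$r_1=(u^1,u^2,0),\qquad r_2=(-u^2,u^1,0),\qquad r_3=(-u^2,u^1,1).$$
Here $\nabla_{r_2}r_3=\nabla_{r_3}r_2=-r_1$ and $\nabla_{r_1}r_3=\nabla_{r_3}r_1=r_2$. So (2) forces $\lambda^1=\lambda^2=\lambda^3$, and the type is $(0,1)$.

*Genuinely nonlinear systems.* For $d\ge3$, consider near $0\in\mathbb R^d$ the flux
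$$f^k=ku^k+\tfrac12(u^1+\dots+u^d)^2.$$
Let $\mu^j$ be its eigenvalues, and normalize its eigenframe by $r_j(0)=\partial_{u^j}$. Differentiating $Df\,r_j=\mu^jr_j$ along $r_i$ gives
$$\ell^k\big(D^2f(r_i,r_j)\big)=\delta^k_j\,r_i\mu^j+(\mu^j-\mu^k)\Gamma^k_{ij}.$$
At the origin, $\mu^j=j$, $r_j\mu^j=1$, and $\Gamma^k_{ij}=1/(j-k)$ for $j\neq k$.

So near $0$ the flux is strictly hyperbolic and genuinely nonlinear, and $c^k_{12}\ne0$ for $k\ge3$. The $d-2$ forms $A^k_{12}$ are independent. Hence at regular points $K$ is the full annihilator of $\mathbf 1$ and $\mu$. Every index occurs in it, so the type is $(0,2)$.

The scalar flux $u^2/2$ has type $(1,0)$. For a product of frames the mixed Christoffel symbols vanish. So the solution space is the direct sum of those of the factors, and types add.

Now let $q$ be even and $n-p\ge3q/2$. Take the product of $p$ scalar factors and $q/2$ of the systems above, with dimensions summing to $n-p$. Add suitable multiples of the identity to the fluxes of the factors to separate their eigenvalues. This gives a strictly hyperbolic, genuinely nonlinear system of type $(p,q)$ on a nonempty open set, which contains regular points. Taking $n$ scalar factors gives $(n,0)$. Theorem 2 is proved. ∎

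### Proof of Corollary 4

Let $\mu$ be the eigenvalues of $f$, and let $\lambda$ be those of another flux with the same eigenvectors. The functions
$$\alpha=\frac{\lambda^1-\lambda^2}{\mu^1-\mu^2},\qquad\beta=\lambda^1-\alpha\mu^1$$
are smooth on $\Omega$. Near each point of the given dense set, apply Lemma 8 with the relations $A^k_{ij}$. It gives $\lambda=\alpha\mu+\beta\mathbf 1$ and $d\alpha=d\beta=0$ there. By continuity these identities hold on $\Omega$. Since $\Omega$ is connected, the claim follows. ∎

Genuine nonlinearity is needed here. In the construction for $q\ge2$, take $n=2q-1$ and the pairs $\{1,2\},\dots,\{1,q\}$. The triples form a connected covering family, yet the solution space has dimension $q$.

## 6. Singular points

### Proof of Theorem 3

Let $\mathcal O$ be the ring of analytic germs at an arbitrary point $\bar u$, and let $\mathcal M$ be its field of fractions. The recursion of Section 2 and Lemma 6 use only linear algebra and the derivations $r_i$. So they can be carried out over $\mathcal M$, where uniformity is not needed.

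We obtain a short subspace $K\subset\mathcal M^n$ with $K'=K$. It contains all $A$ and $B$, and it annihilates every analytic solution germ. Define $N$ and $F$ as before, and let $\rho=\dim_{\mathcal M}K$. Shortness gives $|N|\le3\rho$.

The module $\mathcal K=K\cap\mathcal O^n$ is finitely generated, because $\mathcal O$ is Noetherian. It satisfies (8), because $A$, $B$ and the operators $D_b$ have analytic coefficients. So Proposition 7 applies. If $N=\emptyset$, the type is $(n,0)$. Otherwise, it suffices to show that the space of analytic leaf solutions has dimension $q\le|N|-\rho$. Then $3q\le2|N|$, and $q\geq1$ because of the solution $\mathbf 1$.

The point is that $\mathcal K$ cannot degenerate along all of $L$. For $j\in N$, let $J_j=\{a_j:a\in\mathcal K\}$. Let $J$ be the ideal generated by the $\rho\times\rho$ minors of matrices with rows in $\mathcal K$. All of these are nonzero ideals of $\mathcal O$. For $a\in\mathcal K$, $j\in N$ and $b\in F$,
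$$r_ba_j=(D_ba)_j+\gamma^j_ba_j.$$
So each $J_j$ is stable under $r_b$. By the product rule for determinants, so is $J$. Hence these ideals are stable under every $\partial/\partial w^b$. Taylor expansion in $w$ shows that each of them contains an element that does not vanish identically on $L$.

Take finitely many leaf solutions, defined on a small connected neighbourhood in $L$. Choose a point $y_0$ there at which all the elements just found are nonzero. For each $j\in N$ there is then some $a\in\mathcal K$ with $a_j(y_0)\ne0$. By (4), near $y_0$,
$$r_j\lambda^j=-(D_ja)(\lambda)/a_j.$$
Together with (1), this expresses all first derivatives of a leaf solution linearly in its values. So a linear combination of our solutions that vanishes at $y_0$ vanishes near $y_0$, and hence identically by analyticity.

Some element of $J$ is nonzero at $y_0$, so the values at $y_0$ satisfy $\rho$ independent linear conditions. Therefore $q\le|N|-\rho$. ∎

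### Smooth frames can fail to have a type

Let $\chi(u^1)$ be smooth, zero for $u^1\le0$ and positive for $u^1>0$. Put $h=u^2\int_0^{u^1}\chi$, and on $\mathbb R^3$ take
$$r_1=\partial_1+(\partial_1h)\partial_3,\qquad r_2=\partial_2+(\partial_2h)\partial_3,\qquad r_3=\partial_3.$$
The equations involving $\lambda^1$ and $\lambda^2$ say that $\lambda^1=\lambda^1(u^1)$, $\lambda^2=\lambda^2(u^2)$ and $\chi\,(\lambda^1-\lambda^2)=0$. So $\lambda^1$ can be any smooth function of $u^1$ that is constant for $u^1\ge0$. At the origin the index $1$ is free, but its data cannot be prescribed arbitrarily. Thus Theorem 1 must exclude some points.

## 7. Non-conservative systems

Flatness of $\nabla$ was not used in the proofs of Theorems 1 and 3 or of the inequality (3). Those proofs use only the shape of (1)–(2), with $c^k_{ij}$ the structure functions of the frame.

Consider any strictly hyperbolic quasilinear system, with eigenvalues $\mu^i$ and eigenframe $(r_i)$. The eigenvalues of its commuting flows satisfy equations of this shape [PSS, (2.9)–(2.10)], with
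$$\gamma^j_i=\frac{r_i\mu^j}{\mu^i-\mu^j},\qquad\Gamma^k_{ij}=c^k_{ij}\,\frac{\mu^i-\mu^k}{\mu^i-\mu^j}\quad(i,j,k\text{ distinct}).$$
So these results apply to commuting flows as well.

In particular, suppose $d$ such flows are linearly independent at a regular point. Then $p+q\ge d$, and $2p+3q\le 2n$ gives $p\ge3d-2n$. The system therefore has at least $3d-2n$ Riemann invariants, namely the functions $w^b$. The case $d=n$ is the theorem of [BKM] at regular points.
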